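\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Trapped-ion gates resilient to arbitrary order in the Lamb-Dicke parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct entangling gates for hot multi-mode ion chains whose infidelity is of order $\eta^{4m}$ in the Lamb-Dicke parameter $\eta$, for any integer $m$. They consist of $4m-2$ phase-shifted copies of one pulse on the first sidebands of a single mode. A time symmetry reduces the full non-linear sideband dynamics to a qubit rotation, which gives an exact expression for the fidelity and non-perturbative error bounds. The gates also suppress Rabi-frequency errors to arbitrary order, and they are protected against motional heating and frequency errors at leading order.
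\end{abstract}

\maketitle

\section{Introduction}

Entangling gates for trapped ions use the collective motion as a bus. The M{\o}lmer-S{\o}rensen (MS) gate \cite{MS} is independent of the state of this bus as long as the spin-motion coupling is linear. Within that approximation, shaped pulses provide protection against heating \cite{Haddadfarshi,Webb,Shapira18} and against drifts of the mode frequencies \cite{Ruzic,Jia}.

The actual coupling is non-linear. Its strength depends on the occupation of every mode, including modes that are not driven \cite{Wineland}, and the MS gate has an infidelity of order $\eta^4$ that grows with temperature. Instantaneous spin-dependent kicks avoid this error \cite{GZC}, but require pulses much shorter than a trap period.

For gates driven on resolved sidebands, the error has been removed order by order. Sameti, Lishman and Mintert \cite{Sameti} obtained infidelities $O(\eta^8)$ and $O(\eta^{10})$ for a single mode by adding its second and third sidebands. Orozco-Ruiz, Rehman and Mintert \cite{ORM} extended the third-order solution, with infidelity $O(\eta^8)$, to many modes and made it resilient to heating and detuning errors. Their scheme drives the second sidebands of every mode. In both cases each further order brings a new set of non-linear constraints, and no general solution is given. More recently, figure-eight trajectories have reached $O(\eta^6)$ for the preparation of GHZ states \cite{Anikin}. Numerical optimization beyond the Lamb-Dicke regime has also been developed \cite{Yang,Stefanescu,Valdes}. It can produce very fast gates, but it works case by case in a truncated motional space.

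Composite pulses correct a wrong rotation angle to any order \cite{Levitt,LYC}, also in two-qubit gates \cite{Jones,Ivanov}. They presuppose, however, that the angle is the only thing that is wrong. Beyond the Lamb-Dicke regime a pulse also displaces and distorts the motional state in a spin-dependent way, and these processes do not commute with each other.

This manuscript shows that a symmetry of the driving fields turns all of these processes, exactly, into an error of one operator-valued angle. The angle can then be corrected by quantum signal processing \cite{LowChuang,GSLW}. The resulting gates have infidelity $O(\eta^{4m})$ for any $m$ and any number of modes, with a duration linear in $m$ and without any higher sideband. Ten pulses, with phases given in closed form, achieve $O(\eta^{12})$. To our knowledge this exceeds the order of all earlier resolved-sideband constructions, including those for a single mode.

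\section{Hamiltonian model}

We use the model of Ref.~\cite{ORM}. Two individually addressed ions $j=1,2$, with qubit frequencies $\omega_j$, belong to a chain with $M$ modes of frequencies $\nu_l$ and number operators $\hat n_l=a_l^\dagger a_l$. Their interaction with the light is
\begin{equation}
\sum_{j=1}^2 f_j(t)\,\sigma_+^{(j)}\prod_{l=1}^M e^{i\eta_{jl}(a_l+a_l^\dagger)}+h.c.
\end{equation}
Mode $1$ is the bus and the others are spectators. The Lamb-Dicke parameters are arbitrary apart from $\eta_{j1}\neq0$, so the ions need not be identical.

Only two families of matrix elements are needed \cite{Wineland},
\begin{align}
\bra{n}e^{i\eta(a+a^\dagger)}\ket{n}&=e_n(\eta)\,,\nonumber\\
\bra{n+1}e^{i\eta(a+a^\dagger)}\ket{n}&=i\eta\sqrt{n+1}\,h_n(\eta)\,,
\label{eq:elements}
\end{align}
where, in terms of Laguerre polynomials,
\begin{equation}
e_n=e^{-\eta^2/2}L_n(\eta^2)\,,\quad
h_n=e^{-\eta^2/2}\frac{L_n^{(1)}(\eta^2)}{n+1}\,.
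\end{equation}

The first sidebands of the bus are driven with
\begin{equation}
f_j=\frac{1+\epsilon_j}{i\eta_{j1}}\,e^{-i(\omega_jt+\vartheta^{(j)})}
\left(F_je^{-i\nu_1t}+F_j^*e^{i\nu_1t}\right).
\label{eq:drive}
\end{equation}
Here $F_j(t)$ is a slow envelope, $\vartheta^{(j)}$ is a laser phase, and $\epsilon_j$ is an unknown static error of the Rabi frequency, with $\epsilon=\max_j|\epsilon_j|\le1$. In the interaction picture, and with off-resonant transitions neglected as in Refs.~\cite{Sameti,ORM}, the Hamiltonian is
\begin{equation}
H(t)=\sum_{j=1}^2\sigma^{(j)}_{\vartheta^{(j)}}\,\lambda_j\left(F_jA_j^\dagger+F_j^*A_j\right),
\label{eq:H}
\end{equation}
with $\sigma_\vartheta=\sigma_x\cos\vartheta+\sigma_y\sin\vartheta$ and
\begin{equation}
A_j=h_{\hat n_1}(\eta_{j1})\,a_1\,,\quad
\lambda_j=(1+\epsilon_j)\prod_{l\ge2}e_{\hat n_l}(\eta_{jl})\,.
\end{equation}
Equation~\eqref{eq:H} contains all orders in the Lamb-Dicke parameters, and all results below refer to it. The operators $A_j$ are bounded, because the matrix elements in Eq.~\eqref{eq:elements} belong to a unitary.

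The target is $U_T=\exp(i\phi\,\sigma_x^{(1)}\sigma_x^{(2)})$, which is maximally entangling for $\phi=\pi/4$. The choice of $\sigma_x$ instead of $\sigma_y$ is a convention for the laser phases.

\section{Driving patterns}

\subsection{A time-symmetric pulse}

At fixed laser phases, Eq.~\eqref{eq:H} conserves one spin component of each ion. A pulse is thus described by four motional unitaries, which in general do not commute. The aim is to make the two unitaries that belong to opposite states of ion $2$ exact inverses of each other.

We let the ions act on orthogonal quadratures, as in the conditional-displacement gates of Refs.~\cite{Milburn,Liu}. With $F_1=\dot x$, $F_2=i\dot y$, $\vartheta^{(1)}=0$ and $\vartheta^{(2)}=\vartheta$, the Hamiltonian reads
\begin{equation}
H(t)=\dot x(t)\,\sigma_x^{(1)}X+\dot y(t)\,\sigma_\vartheta^{(2)}P\,,
\label{eq:HXP}
\end{equation}
where $X=\lambda_1(A_1+A_1^\dagger)$ and $P=i\lambda_2(A_2^\dagger-A_2)$. One pulse lasts $\tau=2\pi/\delta$ and is defined by
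\begin{align}
x&=r\left[\cos K\delta t-\cos(K+1)\delta t\right],\nonumber\\
y&=r\left(K+\tfrac12\right)\left[\frac{\sin K\delta t}{K}-\frac{\sin(K+1)\delta t}{K+1}\right],
\label{eq:xy}
\end{align}
with an integer $K\ge1$ and $r^2=1/[8(2K+1)]$. This trajectory is closed and centered, like those of Refs.~\cite{Haddadfarshi,Shapira18,ORM}. Both envelopes vanish at $t=0$ and $t=\tau$, so the laser phase can be switched while the sidebands are off.

The essential property is that $\dot x$ is odd about the midpoint of the pulse, whereas $\dot y$ is even. Section~\ref{sec:gate} shows that the propagator of the pulse then has the exact form
\begin{equation}
B_\vartheta=\sum_{s=\pm1}\Pi_s\otimes\exp\!\left(i\,\Theta_s\,\sigma_\vartheta^{(2)}\right),
\label{eq:block}
\end{equation}
where $\Pi_s$ projects on $\sigma_x^{(1)}=s$. The Hermitian motional operators $\Theta_\pm$ are independent of $\vartheta$. For linear coupling and $\epsilon=0$ they equal $\pm\pi/4$. In general they contain every non-linear process, including those that change the phonon number, but they never have to be computed.

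\subsection{Sequence of laser phases}

The gate of order $m$ is
\begin{equation}
U=W\,e^{i\phi\sigma_z^{(2)}}\,W^\dagger\,,\quad
W=B_{\vartheta_{2m-1}}\cdots B_{\vartheta_1}\,.
\label{eq:gate}
\end{equation}
Since $B_\vartheta^\dagger=B_{\vartheta+\pi}$, it consists of $4m-2$ copies of the same pulse and lasts $T=(4m-2)\tau$. The central $z$ rotation is an update of the phase reference of ion $2$. It needs no light, so no ideal single-qubit pulses are assumed.

The phases are chosen such that the $2\times2$ matrix $w(\theta)=e^{i\theta\sigma_{\vartheta_{2m-1}}}\cdots e^{i\theta\sigma_{\vartheta_1}}$ satisfies
\begin{equation}
\tfrac12\tr\!\left(\sigma_x\,w\sigma_zw^\dagger\right)=S_m(\sin2\theta)
\label{eq:design}
\end{equation}
for all real $\theta$, with
\begin{equation}
S_m(z)=\frac{\int_0^z(1-t^2)^{m-1}dt}{\int_0^1(1-t^2)^{m-1}dt}\,.
\end{equation}
This is the maximally flat approximation to the sign function that underlies Daubechies' filters \cite{Daubechies}. Section~\ref{sec:gate} constructs such phases for every $m$. They depend on $m$ alone, and not on the chain, the temperature or $\phi$.

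For $m=2$ one can take $\vartheta_1=7\pi/6$ and $\vartheta_2=\vartheta_3=11\pi/6$, which is the $90^\circ_0\,180^\circ_{120}$ pulse of magnetic resonance \cite{Levitt}. For $m=3$,
\begin{align}
\vartheta_1&=4d-\pi/2\approx24.6^\circ,\nonumber\\
\vartheta_2=\vartheta_3&=\pi+3d-b\approx249.4^\circ,\nonumber\\
\vartheta_4=\vartheta_5&=\pi+d-b\approx192.1^\circ,
\label{eq:phases}
\end{align}
with acute angles $d$ and $b$ defined by $\cos2d=(\sqrt{10}-1)/4$ and $\cos b=2\sin d$. Both sets are verified in Supp.~Mat.~\ref{app:phases}.

\section{Results}

As in Ref.~\cite{ORM}, performance is measured by the process fidelity $\mathcal F$ of the qubits after the motion has been traced out. For unitary dynamics it is
\begin{equation}
\mathcal F=\langle\mathcal M^\dagger\mathcal M\rangle\,,\quad
\mathcal M=\tfrac14\tr_S\!\left(U_T^\dagger U\right),
\label{eq:fid}
\end{equation}
where $\tr_S$ is the trace over the two qubits and $\langle\cdot\rangle$ is the average in the initial motional state $\rho_M$. We write $I=1-\mathcal F$, $\eta=\max|\eta_{jl}|$ and $\xi_l=\eta_{1l}^2+\eta_{2l}^2$. The results are derived in Sec.~\ref{sec:methods}.

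\subsection{Hot multi-mode systems}

\emph{Exact fidelity.} For all Lamb-Dicke parameters and all motional states, the gate of Eq.~\eqref{eq:gate} has
\begin{equation}
\mathcal M=1-\frac{\sin^2\phi}{2}\sum_{s=\pm1}\left[1-S_m(s\sin2\Theta_s)\right].
\label{eq:exact}
\end{equation}

\emph{Arbitrary order.} The main result is that there is a numerical constant $C$ such that
\begin{align}
I&\le C^{2m}\left\langle\Delta^{2m}\right\rangle,\label{eq:main}\\
\Delta&=\epsilon+\sum_{l=1}^M\xi_l(\hat n_l+1)+\xi_1\left(m+\frac{m^2}{K}\right),\nonumber
\end{align}
for all $m$, $K$, $M$, $\phi$, $\eta_{jl}$ and $\rho_M$. In particular, for Fock states and thermal states,
\begin{equation}
I=O\!\left((\eta^2+\epsilon)^{2m}\right).
\end{equation}
Six pulses thus reach the order $\eta^8$ of Ref.~\cite{ORM} without driving a spectator, ten pulses reach $\eta^{12}$, and every four further pulses gain a factor $\eta^4$. Rabi-frequency errors, which Ref.~\cite{Shapira23} suppresses with second sidebands, are removed at the same time.

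The dependence on $m$ in Eq.~\eqref{eq:main} is explicit, so $m$ may grow as the coupling decreases. For a thermal state with mean occupations $\bar n_l$ and for $K\ge m$,
\begin{equation}
I\le\left[C(\epsilon+4m\zeta)\right]^{2m},\quad
\zeta=\sum_l\xi_l(\bar n_l+1)\,.
\label{eq:thermal}
\end{equation}
For $\epsilon=0$ and small $\zeta$, the choice $m=\lfloor1/(4eC\zeta)\rfloor$ gives $I\le e^{-2m}$. The infidelity is then exponentially small in $1/\zeta$, and hence smaller than any power of $\eta$. Our proof gives a very generous value of $C$, so these bounds should be read as scaling laws.

\emph{Strong coupling and high excitation.} A sharper statement holds if $|\eta_{11}|=|\eta_{21}|$, as for the center-of-mass mode of identical ions. The relative coupling strength $G=[X,P]/2i$ is then diagonal in the Fock basis,
\begin{equation}
G=\lambda_1\lambda_2\left[(\hat n_1+1)h_{\hat n_1}^2-\hat n_1h_{\hat n_1-1}^2\right].
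\label{eq:G}
\end{equation}
Let $I_0$ be the infidelity obtained from Eq.~\eqref{eq:exact} with $\Theta_s=s\pi G/4$, which is an explicit average over phonon numbers. There is a numerical constant $C'$ such that
\begin{equation}
\left|\sqrt I-\sqrt{I_0}\right|\le C'\,\frac{m\,|\eta_{11}|}{\sqrt K}
\label{eq:hot}
\end{equation}
for every motional state, however highly excited. If $|G-1|\le\kappa<1$ on the occupied Fock states, then
\begin{equation}
I_0\le2\sin^2\!\phi\,\min\left\{\sin^{2m}\frac{\pi\kappa}{2},\ \binom{2m}{m}\sin^{2m}\frac{\pi\kappa}{4}\right\}.
\label{eq:window}
\end{equation}
For such states the infidelity can be made arbitrarily small at \emph{fixed} Lamb-Dicke parameters, by increasing first $m$ and then $K$. Neither $\eta$ nor $\eta^2n$ has to be small.

For example, take $\phi=\pi/4$ and $\kappa=0.2$. An uncorrected angle error of $20\%$ gives an infidelity of $2.4\times10^{-2}$. Equation~\eqref{eq:window} bounds $I_0$ by $3\times10^{-4}$, $3\times10^{-6}$ and $2\times10^{-8}$ for $m=3$, $5$ and $7$.

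\subsection{Motional heating}

In this and the next subsection, $\epsilon=0$ and $\rho_M$ is a Fock state or a thermal state. Expansions are taken at fixed $m$, $K$ and $\rho_M$.

Thermalization and dephasing are described by Lindblad operators $a_l^\dagger$, $a_l$ and $\hat n_l$. Since the spectators are not driven, their dephasing has no effect at all. To first order in the rates $\gamma$, their thermalization contributes only $O(\gamma T\eta^4)$ to the infidelity. The bus, with rates $\gamma_+$, $\gamma_-$ and $\gamma_n$, contributes to first order
\begin{equation}
I_\gamma=\left[\gamma_++\gamma_-+(2\bar n_1+1)\gamma_n\right]q_KT+O(\gamma T\eta^2)\,,
\label{eq:heating}
\end{equation}
where $q_K$ is the time average of $x^2+y^2$,
\begin{equation}
q_K=r^2\left[1+\frac{(2K+1)^2}{8}\left(\frac1{K^2}+\frac1{(K+1)^2}\right)\right].
\end{equation}
For $K=2$ one has $q_2\approx0.053$. The corresponding coefficient of the maximally entangling gate of Ref.~\cite{ORM} is $0.05$, so the protection per unit time is nearly the same. At fixed driving amplitude $T$ grows as $\sqrt K$ while $q_K$ falls as $1/K$, and the leading term of Eq.~\eqref{eq:heating} decreases as $K^{-1/2}$.

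\subsection{Detuning errors}

Errors in the spectator frequencies have no effect. A static error $\epsilon_\nu$ in the bus frequency gives
\begin{equation}
\sqrt I=O\!\left(\eta^{2m}+|\epsilon_\nu|T\eta^2+\epsilon_\nu^2T^2\right).
\label{eq:detuning}
\end{equation}
For linear coupling the infidelity is thus of fourth order in $\epsilon_\nu$, because both the residual displacement and the error of the entangling angle vanish to first order. The gates of Refs.~\cite{Ruzic,Jia} stabilize the angle by other means. In Ref.~\cite{ORM} the displacement cancels, but the angle shifts by $|\epsilon_\nu|T/20$, so that the infidelity is of second order.

Protection against static errors $\epsilon_\omega$ of the qubit frequencies can be added with a modulated carrier drive, following the idea of intrinsic dynamical decoupling \cite{Sutherland}. Such a drive adds
\begin{equation}
\frac{z_0J\delta}{2}\left[\sin(J\delta t)\,\sigma_x^{(1)}E_1+\cos(J\delta t)\,\sigma_\vartheta^{(2)}E_2\right]
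\label{eq:carrier}
\end{equation}
to Eq.~\eqref{eq:HXP}. Here $J$ is a positive integer, $z_0\approx2.405$ is the first zero of the Bessel function $\mathcal J_0$, and $E_j=\lambda_je_{\hat n_1}(\eta_{j1})$. For linear coupling, the first-order contribution of $\epsilon_\omega$ to $\sqrt I$ is then $O(|\epsilon_\omega|T/J)$.

The carrier has a phonon-number dependence of its own. It respects the time symmetry, however, so the sequence corrects this dependence as well. Equations~\eqref{eq:exact}, \eqref{eq:main}, \eqref{eq:heating} and \eqref{eq:detuning} remain valid, with $C$ and the remainder terms now depending on $J$.

\subsection{Gate duration}

The number of pulses is within a factor $4/3$ of the minimum for large $m$. If $\sin\phi\ne0$, any sequence of the pulses $B_\vartheta$ and rotations of ion $2$ that achieves $I=O(\epsilon^{2m})$ for linear coupling contains at least $3m-2$ pulses.

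The higher order nevertheless costs time. Take $K=2$, $\phi=\pi/4$, and all $|\eta_{jl}|$ equal and small. The mean squared envelope per ion is at most $13\delta^2/80$ for Eq.~\eqref{eq:xy}. In Ref.~\cite{ORM} it is $(13+10M)\delta^2/80$, including the second sidebands. At equal mean power the present gate is therefore longer by a factor of about
\begin{equation}
\frac{4m-2}{\sqrt{1+10M/13}}\,.
\end{equation}
For $m=3$ this is $6.3$ with two modes and $2.5$ with twenty. The heating error of the bus is larger by a similar factor unless $K$ is increased. The scheme is thus advantageous when thermal occupation or intensity errors dominate the error budget.

\section{Methods}\label{sec:methods}

\subsection{Entangling gate}\label{sec:gate}

\emph{Reduction to a rotation.} In the sector $\sigma_x^{(1)}=s$, $\sigma_\vartheta^{(2)}=s'$, the motion evolves under $H_{s,s'}(t)=s\dot xX+s'\dot yP$. Let $V_{s,s'}$ be the propagator over one pulse. It does not depend on $\vartheta$. Its inverse is generated by $-H_{s,s'}(\tau-t)$. Since $\dot x(\tau-t)=-\dot x(t)$ and $\dot y(\tau-t)=\dot y(t)$,
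\begin{equation}
-H_{s,s'}(\tau-t)=H_{s,-s'}(t)\,,
\label{eq:symmetry}
\end{equation}
and therefore $V_{s,-1}=V_{s,+1}^{-1}$. This is the reversibility of symmetric product formulas \cite{Yoshida}, with the spin of ion $2$ in the role of the sign of the time step. By the spectral theorem, $V_{s,+1}=e^{i\Theta_s}$ with $\Theta_s$ Hermitian. Hence $V_{s,s'}=e^{is'\Theta_s}$, which is Eq.~\eqref{eq:block}. No commutation relation between $X$ and $P$ has been used, and Eq.~\eqref{eq:symmetry} also holds with the carrier of Eq.~\eqref{eq:carrier}.

\emph{Existence of the phases.} We use the standard degree reduction of quantum signal processing \cite{LYC,GSLW}. The function $[1+S_m(\sin2\theta)]/2$ is a non-negative trigonometric polynomial of degree $2m-1$ in $2\theta$. By the Fej\'er-Riesz theorem it equals $|p(\theta)|^2$, where $p$ is a linear combination of $e^{ik\theta}$ with odd $k$ and $|k|\le2m-1$. With the eigenstates $\ket\pm$ of $\sigma_x$, define
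\begin{equation}
\psi(\theta)=p(\theta)\ket++p(-\theta)\ket-\,.
\end{equation}
Because $S_m$ is odd, $\psi$ has unit norm and $\psi^\dagger\sigma_x\psi=S_m(\sin2\theta)$. It also obeys $\sigma_z\psi(\theta)=\psi(-\theta)$.

Consider any unit vector $\psi=\sum_kv_ke^{ik\theta}$ with this symmetry, where $k=-D,-D+2,\dots,D$ and $D\ge1$. The symmetry gives $v_{-D}=\sigma_zv_D$. The coefficient of $e^{2iD\theta}$ in $\psi^\dagger\psi$ must vanish, so $v_D^\dagger\sigma_zv_D=0$. There is thus a phase $\vartheta_D$ with $\sigma_{\vartheta_D}v_{\pm D}=\pm v_{\pm D}$. The harmonics $\pm(D+1)$ then cancel in $e^{-i\theta\sigma_{\vartheta_D}}\psi$, which is a vector of the same kind with $D-1$ in place of $D$.

After $2m-1$ steps one is left with a constant vector that is invariant under $\sigma_z$. Up to a phase, therefore, $\psi=w\ket{\uparrow}$. Then $w\sigma_zw^\dagger=2\psi\psi^\dagger-1$, which gives Eq.~\eqref{eq:design}.

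\emph{Fidelity.} The whole sequence conserves $s$, and for given $s$ it involves only the one motional operator $\Theta_s$. Consequently
\begin{equation}
U=\sum_s\Pi_s\otimes\left[\cos\phi+i\sin\phi\;w(\Theta_s)\sigma_zw(\Theta_s)^\dagger\right].
\end{equation}
Multiplying by $U_T^\dagger=\sum_s\Pi_s\otimes(\cos\phi-is\sin\phi\,\sigma_x)$ and taking the trace with Eq.~\eqref{eq:design} yields Eq.~\eqref{eq:exact}. Since $1-\mathcal M^2\le2(1-\mathcal M)$,
\begin{equation}
I\le\sin^2\phi\sum_s\left\langle1-S_m(\cos2u_s)\right\rangle,
\label{eq:Ibound}
\end{equation}
with $u_s=s\Theta_s-\pi/4$.

Two inequalities control the right-hand side,
\begin{align}
1-S_m(\cos2u)&\le\tbinom{2m}{m}\sin^{2m}u\,,\label{eq:S1}\\
1-S_m(z)&\le(1-z^2)^m\quad(0\le z\le1)\,.\label{eq:S2}
\end{align}
Both start from $1-S_m(z)=c_m\int_z^1(1-t^2)^{m-1}dt$, with $c_m=2m\binom{2m}{m}4^{-m}$. The first follows from $1-t^2\le2(1-t)$. The second follows from the substitution $1-t^2=(1-z^2)(1-v^2)$, for which $t\ge v$ and hence $dt\le(1-z^2)\,dv$. With $u_s=\pi(G-1)/4$ they give Eq.~\eqref{eq:window}.

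\emph{Minimal number of pulses.} For linear coupling $\Theta_s=s\theta$, with $\theta=(1+\epsilon_1)(1+\epsilon_2)\pi/4$. A sequence with $L$ pulses acts on ion $2$ as $\mathcal U(s\theta)\in SU(2)$. The function $f(\theta)=\frac12\tr[e^{-i\phi\sigma_x}\mathcal U(\theta)]$ is a real trigonometric polynomial of degree at most $L$, and $f(\theta+\pi)=(-1)^Lf(\theta)$.

An infidelity $O(\epsilon^{2m})$ requires $\mathcal U(\pm\theta)=e^{\pm i\phi\sigma_x}+O(\epsilon^m)$, up to a common sign. Hence $1-f$ has a zero of order at least $2m$ at $\pi/4$, and $f-\cos2\phi$ has a zero of order at least $m$ at $-\pi/4$. The derivative $f'$ is then not identically zero and has at least $2(2m-1)+2(m-1)$ zeros per period, counted with multiplicity. It can have at most $2L$, so $L\ge3m-2$.

\subsection{Non-perturbative error bounds}\label{sec:bounds}

All operators involved are diagonal in the spectator occupations. We fix these occupations, so that the $\lambda_j$ are numbers with $|\lambda_j|\le2$. The symbol $\lesssim$ denotes an inequality up to a numerical constant that is independent of all parameters.

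\emph{Step 1: the pulse in terms of $G$.} Define $R(x,y)=e^{-isxX}e^{-iyP}$ and write the propagator of $H_{s,+1}$ as $R(x(t),y(t))\tilde V(t)$. Then $\tilde V$ is generated by $\dot y(R^\dagger PR-P)$. With $G=[X,P]/2i$ one has $\partial_x(R^\dagger PR)=-2sR^\dagger GR$, so this generator is
\begin{equation}
\tilde H(t)=-2s\,\dot y\int_0^{x}dx'\,R(x',y)^\dagger\,G\,R(x',y)\,.
\label{eq:Htilde}
\end{equation}
The trajectory is closed, and hence $\tilde V(\tau)=e^{i\Theta_s}$. Equation~\eqref{eq:xy} implies $\dot y=(K+\frac12)\delta\,x$, so that
\begin{equation}
x\dot y\ge0\,,\quad2\int_0^\tau x\dot y\,dt=\frac\pi4\,,\quad|x|,|y|\le\frac1{\sqrt K}\,.
\label{eq:area}
\end{equation}
Separating the identity from $G$ gives $e^{i\Theta_s}=e^{is\pi/4}Z(\tau)$. The generator $H_Z$ of $Z(t)$ is Eq.~\eqref{eq:Htilde} with $Y=G-1$ in place of $G$.

The operator $Q_s=Z(\tau)-1=e^{isu_s}-1$ is normal, and $\sin^2u_s\le Q_s^\dagger Q_s$. Equations~\eqref{eq:Ibound} and \eqref{eq:S1} therefore give
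\begin{equation}
I\le\binom{2m}{m}\sum_s\left\langle(Q_s^m)^\dagger Q_s^m\right\rangle.
\label{eq:moment}
\end{equation}

\emph{Step 2: growth of the phonon number.} Since $Q_s$ does not conserve $\hat n_1$, its powers are estimated in weighted norms. For an operator $O$ and $0\le p\le m$, write $O_p=\Delta^pO\Delta^{-p}$. Let $c=1+m+m^2/K$. The eigenvalues $\Delta_n$ of $\Delta$ on the bus states $\ket n$ have spacing $\xi_1$ and satisfy $\Delta_n\ge\xi_1(n+c)$. Thus
\begin{equation}
1\le\left(\frac{\Delta_{n+1}}{\Delta_n}\right)^p\le e^{m/(n+c)}\le1+\frac{2m}{n+c}\le3\,.
\label{eq:ratio}
\end{equation}
The operator $X$ connects only $\ket n$ and $\ket{n+1}$, with elements of modulus at most $2\sqrt{n+1}$. The norm of a band matrix is at most the sum, over its diagonals, of the largest modulus on each. Using $n+c\ge2\sqrt{(n+1)(c-1)}$, one finds
\begin{equation}
\|X_p-X\|\le\sup_n\frac{8m\sqrt{n+1}}{n+c}\le\frac{4m}{\sqrt{c-1}}\le4\sqrt K\,.
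\label{eq:Xp}
\end{equation}
The same holds for $P$. As $X$ is Hermitian, $\|e^{ixX_p}\|\le e^{|x|\|X_p-X\|}$. With Eq.~\eqref{eq:area} it follows that $\|R_p\|\lesssim1$ and $\|(R^\dagger)_p\|\lesssim1$ for all arguments that occur in Eq.~\eqref{eq:Htilde}.

\emph{Step 3: each factor $Q_s$ costs one power of $\Delta$.} Supp.~Mat.~\ref{app:elements} shows that $Y$ changes $n$ by $0$ or $\pm2$, and that its elements in column $n$ have modulus $\lesssim\min(1,\Delta_n)$. With Eq.~\eqref{eq:ratio} this gives
\begin{equation}
\|Y_p\|\lesssim1\,,\quad\|\Delta^pY\Delta^{-p-1}\|\lesssim1\,.
\end{equation}
For $p\le m-1$ we use the factorization
\begin{equation}
\Delta^pR^\dagger YR\,\Delta^{-p-1}=(R^\dagger)_p\left(\Delta^pY\Delta^{-p-1}\right)R_{p+1}
\end{equation}
and the analogous one for $(R^\dagger YR)_{p+1}$. They show that $\|\Delta^pH_Z\Delta^{-p-1}\|$ and $\|(H_Z)_{p+1}\|$ are both $\lesssim x\dot y$. The integral of $x\dot y$ is $\pi/8$, so the Dyson series gives $\|Z(t)_{p+1}\|\lesssim1$. From $Q_s=-i\int_0^\tau H_ZZ\,dt$ one then obtains
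\begin{equation}
\|\Delta^pQ_s\Delta^{-p-1}\|\le C_0
\end{equation}
with a numerical constant $C_0$. The product of these operators for $p=0,\dots,m-1$ is $Q_s^m\Delta^{-m}$, so $\|Q_s^m\Delta^{-m}\|\le C_0^m$. Inserting this into Eq.~\eqref{eq:moment} and using $2\binom{2m}{m}\le4^m$ proves Eq.~\eqref{eq:main} with $C=2C_0$.

The carrier adds terms proportional to $R^\dagger E_jR$ to $\tilde H$. Their envelopes integrate to zero, so $E_j$ can be replaced by $E_j-1$. This diagonal operator obeys the same bounds as $Y$. The modulus of each envelope integrates to $2z_0J$, and Step 3 goes through with a constant that depends on $J$.

\emph{Thermal states.} In a thermal state $\langle(\hat n+1)^k\rangle\le\langle(\hat n+1)\cdots(\hat n+k)\rangle=k!\,(\bar n+1)^k$. For $K\ge m$, Minkowski's inequality then gives $\langle\Delta^{2m}\rangle^{1/2m}\le\epsilon+2m\zeta+2m\xi_1$. Since $\xi_1\le\zeta$, Eq.~\eqref{eq:thermal} follows.

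\emph{High excitation.} For $|\eta_{11}|=|\eta_{21}|$, Supp.~Mat.~\ref{app:elements} shows that $\|[X,G]\|$ and $\|[P,G]\|$ are $\lesssim|\eta_{11}|$. Therefore $\|R^\dagger GR-G\|\lesssim|\eta_{11}|/\sqrt K$. Comparing Eq.~\eqref{eq:Htilde} with the generator $-2sx\dot yG$ gives
\begin{equation}
\left\|e^{i\Theta_s}-e^{is\pi G/4}\right\|\lesssim|\eta_{11}|/\sqrt K\,.
\end{equation}
Replacing $\Theta_s$ by $s\pi G/4$ thus changes $U$ in norm by at most $4m-2$ times this amount.

To convert this into a statement on $I$, let $\Phi$ be a maximally entangled state of the qubits and a reference system. Let $\Psi$ be the product of $\Phi$ with a purification of $\rho_M$, and let $\Pi=1-\ket\Phi\bra\Phi$. Equation~\eqref{eq:fid} is equivalent to
\begin{equation}
\sqrt I=\|\Pi\,U_T^\dagger U\,\Psi\|\,,
\label{eq:norm}
\end{equation}
and the triangle inequality gives Eq.~\eqref{eq:hot}.

\subsection{Robustness to heating and detuning}

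The spectator occupations commute with $H$ and are traced out at the end. Frequency shifts and dephasing of the spectators therefore leave the qubit channel unchanged.

The remaining errors are evaluated at $\eta=0$, where $U=U_T$. The corrections are $O(\eta^2)$ by Duhamel's formula. Indeed, by Eq.~\eqref{eq:eh} below, $H$ differs from its linear limit by $\eta^2$ times an operator bounded by a power of the phonon numbers, and the estimate of Eq.~\eqref{eq:Xp} keeps all moments of these numbers finite.

Let $U(t)$ be the propagator from the start of the gate. At $\eta=0$ its value $U_k$ at the start of pulse $k$ acts only on the qubits and commutes with $\sigma_1=\sigma_x^{(1)}$. Define $\sigma_2=U_k^\dagger\sigma_\vartheta^{(2)}U_k$, with the phase $\vartheta$ of that pulse. During the pulse,
\begin{align}
U(t)^\dagger a_1U(t)&=a_1-ix\sigma_1+y\sigma_2\,,\label{eq:a}\\
U(t)^\dagger\hat n_1U(t)&=\hat n_1-x\sigma_1P+y\sigma_2X+x^2+y^2\,.\label{eq:n}
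\end{align}
No term $\sigma_1\sigma_2$ appears, because the two displacements are orthogonal. The operators $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$ are traceless, so $\Phi$, $\sigma_1\Phi$ and $\sigma_2\Phi$ are orthonormal.

\emph{Heating.} Consider a Lindblad operator $\mathcal C$ with rate $\gamma$. Write $\tilde{\mathcal C}=U(t)^\dagger\mathcal CU(t)$ and $\Gamma=\Pi U_T^\dagger U$. To first order in $\gamma$, the infidelity changes by
\begin{equation}
\gamma\int_0^T\!dt\left[\|\Gamma\tilde{\mathcal C}\Psi\|^2-\mathrm{Re}\,\langle\Gamma\Psi|\Gamma\tilde{\mathcal C}^\dagger\tilde{\mathcal C}\Psi\rangle\right].
\end{equation}
At $\eta=0$ one has $\Gamma=\Pi$, which annihilates every vector obtained from $\Psi$ by a purely motional operator. For a spectator, all three vectors in the integrand are therefore $O(\eta^2)$, and the integrand is $O(\eta^4)$.

For the bus, Eq.~\eqref{eq:a} gives the integrand $x^2+y^2$ for $\mathcal C=a_1$ and $\mathcal C=a_1^\dagger$. For $\mathcal C=\hat n_1$, Eq.~\eqref{eq:n} gives $x^2\langle P^2\rangle+y^2\langle X^2\rangle=(2\bar n_1+1)(x^2+y^2)$. This proves Eq.~\eqref{eq:heating}.

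\emph{Mode frequency.} The first-order effect of a term $\epsilon_\nu\hat n_1$ is given by the time integral of Eq.~\eqref{eq:n}. Both $x$ and $y$ have zero mean over each pulse, so this integral acts only on the motion and is removed by $\Pi$ in Eq.~\eqref{eq:norm}. The term linear in $\epsilon_\nu$ is thus $O(\eta^2)$, which together with Eq.~\eqref{eq:main} proves Eq.~\eqref{eq:detuning}.

For comparison, the gate of Ref.~\cite{ORM} displaces the bus by $\alpha(\sigma_y^{(1)}+\sigma_y^{(2)})$, with $\alpha=\Omega(e^{2i\delta t}-e^{3i\delta t})/2i\delta$ and $\Omega^2/\delta^2=1/20$. The analogue of $x^2+y^2$ is $2|\alpha|^2$, with mean $1/20$. The analogue of Eq.~\eqref{eq:n} contains the term $2|\alpha|^2\sigma_y^{(1)}\sigma_y^{(2)}$, which causes the shift of the angle quoted above.

\emph{Qubit frequency.} At $\eta=0$ the carrier commutes with Eq.~\eqref{eq:HXP}, integrates to zero over a pulse, and leaves Eqs.~\eqref{eq:a} and \eqref{eq:n} unchanged. In its frame, $\sigma_z^{(1)}$ and $\sigma_z^{(2)}$ acquire the respective factors
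\begin{equation}
e^{-iz_0(1-\cos J\delta t)\sigma_x^{(1)}}\,,\quad e^{-iz_0\sin(J\delta t)\sigma_\vartheta^{(2)}}\,.
\end{equation}
Both have period $\tau/J$ and a mean proportional to $\mathcal J_0(z_0)=0$. Their antiderivatives thus vanish at both ends of the pulse and are bounded by $\tau/J$. All other factors in the first-order error integral are smooth and independent of $J$. One integration by parts gives the bound $O(|\epsilon_\omega|T/J)$.

\section{Conclusions}

If one ion is driven with an odd envelope and the other with an even one, the non-linear dynamics of an entire chain reduces to a qubit rotation with an operator-valued angle. The hierarchy of constraints of earlier schemes is then replaced by a single polynomial condition, which can be solved at every order. The solution uses the first sidebands of one mode, and the same laser phases serve for any chain and any temperature.

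The price is a longer gate and individual control of the two ions. The results hold within the resolved-sideband Hamiltonian, so off-resonant transitions and photon scattering are not corrected, and the protection against heating and detuning is established at leading order only. Extending the exact reduction to the strong-driving regime of Refs.~\cite{Yang,Stefanescu} remains open.

\appendix
\section*{Supplementary material}

\section{Matrix elements of the commutator}\label{app:elements}

One has $e_n=\bra n\cos\eta(a+a^\dagger)\ket n$, so $|e_n|\le1$ and $1-e_n\le\eta^2(n+\frac12)$. The identity $L_n^{(1)}=\sum_{k\le n}L_k$ shows that $h_n$ is the mean of $e_0,\dots,e_n$. Therefore
\begin{equation}
0\le1-e_n,\ 1-h_n\le\min\{2,\ \eta^2(n+1)\}\,,
\label{eq:eh}
\end{equation}
and, with the convention $h_{-1}=h_0$,
\begin{align}
n(h_n-h_{n-1})&=e_n-h_n\,,\nonumber\\
(n+1)(h_n-h_{n-1})&=e_n-h_{n-1}\,.
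\label{eq:rec}
\end{align}

Let unprimed symbols refer to $\eta_{11}$ and primed symbols to $\eta_{21}$. Expanding the commutator gives
\begin{equation}
G=\lambda_1\lambda_2\left[g_{\hat n_1}-\tfrac12\left([A_1,A_2]+h.c.\right)\right],
\end{equation}
with $g_n=(n+1)h_nh_n'-nh_{n-1}h_{n-1}'$. The only non-zero elements of $[A_1,A_2]$ are
\begin{align}
b_n&=\bra{n-1}[A_1,A_2]\ket{n+1}\nonumber\\
&=\sqrt{n(n+1)}\left(h_{n-1}h_n'-h_{n-1}'h_n\right).
\end{align}
Equation~\eqref{eq:rec} removes the factors that grow with $n$,
\begin{align}
g_n&=e_nh_n'+h_{n-1}(e_n'-h_n')\,,\label{eq:g}\\
b_n&=\sqrt{\tfrac{n}{n+1}}\left[h_{n-1}(e_n'-h_{n-1}')-h_{n-1}'(e_n-h_{n-1})\right].\nonumber
\end{align}
For numbers $t_i\in[-1,1]$ one has $|1-\prod_it_i|\le\sum_i(1-t_i)$. With Eq.~\eqref{eq:eh} this yields
\begin{align}
|g_n-1|,\ |b_n|&\le\min\{4,\ 2\xi_1(n+1)\}\,,\nonumber\\
|\lambda_1\lambda_2-1|&\le\min\Big\{5,\ 3\epsilon+\sum_{l\ge2}\xi_l(n_l+1)\Big\}\,.
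\end{align}
Hence the elements in column $n$ of $Y=G-1$ have modulus $\lesssim\min(1,\Delta_n)$. The same product inequality gives this bound for $E_j-1$.

If $|\eta_{11}|=|\eta_{21}|$, then $b_n=0$ and $G$ reduces to Eq.~\eqref{eq:G}. In the rest of this section $\eta$ stands for $|\eta_{11}|$. The identity $zL_n^{(1)}(z)=(n+1)[L_n(z)-L_{n+1}(z)]$ gives $e_n-e_{n+1}=\eta^2h_n$, and unitarity in Eq.~\eqref{eq:elements} gives $\eta\sqrt{n+1}\,|h_n|\le1$. Thus $|e_{n+1}-e_n|\le\eta/\sqrt{n+1}$. Equations~\eqref{eq:eh} and \eqref{eq:rec} give
\begin{equation}
|h_n-h_{n-1}|\le\frac{\min\{2,\eta^2(n+1)\}}{n+1}\le\frac{\sqrt2\,\eta}{\sqrt{n+1}}\,.
\end{equation}
By Eq.~\eqref{eq:g}, $g_n$ is a polynomial in $e_n$, $h_n$ and $h_{n-1}$ whose partial derivatives are bounded by $2$ on $[-1,1]^3$. Hence $|g_{n+1}-g_n|\le8\eta/\sqrt{n+1}$.

The commutators $[X,G]$ and $[P,G]$ have two non-zero diagonals, with elements of modulus at most $8\sqrt{n+1}\,|g_{n+1}-g_n|$. Their norms are therefore $\lesssim\eta$.

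\section{Phases in closed form}\label{app:phases}

For the phases given for $m=2$ and $m=3$, the matrix $w$ rotates the Bloch vector by $\beta=2\theta$ about the equatorial axis with azimuth $\chi_1=\vartheta_1-\pi$. A rotation by $2\beta$ about $\chi_2=\vartheta_2-\pi$ follows, and for $m=3$ another one about $\chi_3=\vartheta_4-\pi$.

The $x$ component of the image of $\hat z$ is a trigonometric polynomial of degree at most $2m-1$ in $\beta$. It changes sign under both $\beta\to-\beta$ and $\beta\to\beta+\pi$, so it is an odd polynomial in $\sin\beta$ of degree at most $2m-1$. Among these polynomials only $S_m$ equals $1-O(v^{2m})$, where $v=\beta-\pi/2$, since this condition forces the derivative to be proportional to $(1-z^2)^{m-1}$. It thus suffices to show that the image of $\hat z$ is $\hat x+O(v^m)$.

At $v=0$ the first rotation takes $\hat z$ to the equatorial vector $\mathbf e$ with azimuth $\chi_1-\pi/2$, and the later ones reflect this azimuth. The final azimuth is $2\chi_2-\chi_1+\pi/2$ for $m=2$ and $\chi_1-\pi/2+2(\chi_3-\chi_2)$ for $m=3$. Both vanish modulo $2\pi$.

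For $v\neq0$, commute the rotations by $\pi$ to the end. The vector $\mathbf e$ is then first rotated by $v$, $2v$ and, for $m=3$, again $2v$. The azimuths of the axes relative to $\mathbf e$ are
\begin{equation}
\frac\pi2\,,\quad\alpha_2=\chi_2-\chi_1+\frac\pi2\,,\quad\alpha_3=\alpha_2+\chi_2-\chi_3\,.
\end{equation}
For $m=2$, the first-order generator is parallel to $\mathbf e$ if $1+2\sin\alpha_2=0$. This holds because $\alpha_2=7\pi/6$.

For $m=3$ one has $\alpha_2=-b-d$ and $\alpha_3=-b+d$. The first-order generator is parallel to $\mathbf e$ if
\begin{equation}
1+2\sin\alpha_2+2\sin\alpha_3=1-4\sin b\cos d=0\,.
\label{eq:first}
\end{equation}
The second-order term of the Baker-Campbell-Hausdorff series is proportional to
\begin{align}
&2\sin(\alpha_3-\alpha_2)-\cos\alpha_2-\cos\alpha_3\nonumber\\
&\qquad=2\cos d\,(2\sin d-\cos b)\,,
\end{align}
and it vanishes for $\cos b=2\sin d$. For acute $b$ and $d$, Eq.~\eqref{eq:first} then becomes $16\cos^22d+8\cos2d-9=0$, which is solved by $\cos2d=(\sqrt{10}-1)/4$. This proves that the phases of Eq.~\eqref{eq:phases} satisfy Eq.~\eqref{eq:design}.

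\end{document}
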